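# An elementary proof of the Kubitzke–Nevo Lefschetz theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kubitzke and Nevo proved that the barycentric subdivision of a shellable complex is almost strong Lefschetz over every infinite field. We give a short, self-contained proof, valid in every characteristic, that uses only graded linear algebra. It consists of one induction on Boolean intervals and one $2\times2$ computation.

## 1. Introduction

Throughout, $k$ is an infinite field. The face ring of the barycentric subdivision of a finite simplicial complex $\Delta$ is
$$k[\operatorname{sd}\Delta]=k[x_G:\emptyset\ne G\in\Delta]\,/\,(x_Gx_H: G,H\text{ incomparable under inclusion}).$$
A pure complex is *shellable* if its facets have an ordering $F_1,\dots,F_n$ with the following property. If $\Delta_j$ is the complex generated by $F_1,\dots,F_j$, then for each $j\ge2$ there is a set $R_j$ with
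$$\Delta_j\setminus\Delta_{j-1}=\{G:R_j\subseteq G\subseteq F_j\}.$$

**Theorem** (Kubitzke–Nevo [KN, Theorem 1.1]). *Let $\Delta$ be a shellable complex of dimension $d-1$. There are a linear system of parameters $\Theta$ for $k[\operatorname{sd}\Delta]$ and a linear form $\omega$ such that*
$$\omega^{d-1-2i}:(k[\operatorname{sd}\Delta]/\Theta)_i\longrightarrow(k[\operatorname{sd}\Delta]/\Theta)_{d-1-i}$$
*is injective for $0\le i\le (d-1)/2$.*

### Previous proofs

The proofs known to me first apply a strong Lefschetz theorem for spheres to each subdivided facet, and then glue the facets by homological algebra.

- Kubitzke and Nevo use Murai's theorem that strongly edge decomposable complexes are strong Lefschetz in every characteristic [M]. Its proof uses shift operators, initial ideals and an extension of a theorem of Wiebe. They glue by a Mayer–Vietoris sequence and a double induction, proving that a $\operatorname{Tor}_1$ module vanishes in low degrees.
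- Murai and Yanagawa [MY, Theorem 6.2] extend the result to Cohen–Macaulay polyhedral complexes over $\mathbb R$. They use the hard Lefschetz theorem for polytopes and their theory of squarefree $P$-modules.
- Adiprasito and Yashfe [AY, Theorem 46] treat more general subdivisions of Cohen–Macaulay complexes. They use the partition complex and the Lefschetz theorem for general spheres (see [A, PP]).

### What is new

The proof below uses no prior Lefschetz theorem, no Cohen–Macaulay theory, no initial ideals and no Tor. Two changes make this possible.

1. We work directly with the ideal added at each shelling step. Kubitzke and Nevo deduce its Lefschetz property from their theorem [KN, §4], and we reverse this order. Gluing then reduces to the fact that a map injective on a subspace and on the quotient is injective.
2. We prove the property in a form that is closed under tensor products by definition. Everything then reduces to four modules: $k$, $k[y]$, $yk[y]$ and $k[p,q]/(pq)$.

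Two ingredients have precedents, although no result from them is used. Decomposition (3) below is a face-ring version of the semi-small decomposition of Braden, Huh, Matherne, Proudfoot and Wang [BHMPW] for the Boolean matroid. Lemma 3 adapts the familiar characteristic-zero argument for tensoring with $k[x]/(x^2)$, with $\lambda^m-1$ in place of the integer $m$. See [HP] for general monic extensions in characteristic zero.

## 2. Linear algebra

Algebras are commutative and generated by finitely many elements of degree one. Modules are graded and finitely generated, and homomorphisms preserve degree. Tensor products are over $k$. The tensor product of an $S$-module and a $T$-module is regarded as an $S\otimes T$-module.

**Definition.** An $S$-module $M$ has *type $(d,s)$* if there are $\Theta=(\theta_1,\dots,\theta_d)\in S_1^d$ and $\omega\in S_1$ such that:

- $M$ is free of finite rank over $k[\Theta]$, the polynomial ring in $d$ variables acting as $\theta_1,\dots,\theta_d$;
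- for $\overline M=M/\Theta M$, the map $\omega^{s-2i}:\overline M_i\to\overline M_{s-i}$ is injective for every integer $i\le s/2$.

We call $(\Theta,\omega)$ a *witness*. To prove the Theorem it suffices to show that $k[\operatorname{sd}\Delta]$ has type $(d,d-1)$.

The first lemma is the standard genericity statement. We include a proof for completeness.

**Lemma 1.** *If $M$ has type $(d,s)$, then every point of some nonempty Zariski open subset of $S_1^{d+1}$ is a witness.*

*Proof.* Fix a witness $(\Theta,\omega)$. Choose homogeneous elements $b\in M$ lifting bases of the $\overline M_i$ with $i<s/2$. The elements $b$ and $\omega^{s-2\deg b}b$ are independent in $\overline M$. Add homogeneous elements $c$ to obtain a family
$$X(\omega)=(b,\ \omega^{s-2\deg b}b,\ c)$$
that lifts a basis of $\overline M$, and so is a $k[\Theta]$-basis of $M$. Let $D$ exceed all its degrees.

Consider the pairs $(\Theta',\omega')$ for which $X(\omega')$ spans $M/\Theta'M$ in degrees at most $D$. This asks finitely many matrices, with entries polynomial in $(\Theta',\omega')$, to be surjective. It therefore defines an open set containing $(\Theta,\omega)$.

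For such a pair, the $S$-module $M/\Theta'M$ is generated in degrees below $D$ and vanishes in degree $D$, so it vanishes in all higher degrees. Hence $X(\omega')$ generates $M$ over $k[\Theta']$. Its members have the same degrees as those of $X(\omega)$, so it is a basis, by counting dimensions in each degree. The form of this basis shows that $(\Theta',\omega')$ is a witness. ∎

**Definition.** Let $\mathcal L(d,s)$ be the class of modules $N$ such that, for all $e,t$ and every module $M$ of type $(e,t)$ over any algebra, $M\otimes N$ has type $(e+d,t+s)$.

Taking $M=k$, of type $(0,0)$, shows that members of $\mathcal L(d,s)$ have type $(d,s)$.

*Change of rings.* Let $S'\to S$ be an algebra homomorphism and $N$ an $S$-module. Witnesses over $S'$ map to witnesses over $S$. So if $N\in\mathcal L(d,s)$ over $S'$, then the same holds over $S$. If the homomorphism is onto, witnesses lift and the converse holds too.

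**Lemma 2.**

(a) *$k\in\mathcal L(0,-1)$, $\ k[y]\in\mathcal L(1,0)$ and $yk[y]\in\mathcal L(1,2)$.*

(b) *If $N\in\mathcal L(d,s)$ and $N'\in\mathcal L(d',s')$, then $N\otimes N'\in\mathcal L(d+d',s+s')$.*

(c) *If $0\to N'\to N\to N''\to0$ is exact and $N',N''\in\mathcal L(d,s)$, then $N\in\mathcal L(d,s)$.*

*Proof.* (a) Type $(e,t)$ implies type $(e,t-1)$, because lowering the power of $\omega$ preserves injectivity. For the other two claims, append $y$ to $\Theta$. The quotient is then $\overline M$, respectively $\overline M$ with degrees raised by one. For the latter, note that $t+2-2i=t-2(i-1)$.

(b) Apply the definition twice.

(c) Tensor the sequence with a module of type $(e,t)$. Since $k$ is infinite, Lemma 1 gives a common witness $(\Theta,\omega)$ for the two outer terms. The last term is free over $k[\Theta]$, so the sequence splits over $k[\Theta]$. Thus the middle term is free, and the sequence remains exact modulo $\Theta$. Each required power of $\omega$ is injective on the outer terms, hence on the middle term. ∎

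**Lemma 3.** *The algebra $Q=k[p,q]/(pq)$ lies in $\mathcal L(1,1)$.*

*Proof.* Let $M$ have type $(e,t)$ with witness $(\Theta,\omega)$. Put $u=p+q$ and $\theta=u-\omega$. Since $Q=k[u][p]/(p^2-up)$, we have
$$M\otimes Q=M[u]\oplus pM[u]=M[\theta]\oplus pM[\theta].$$
This module is free of finite rank over $k[\Theta,\theta]$. Its quotient by $(\Theta,\theta)$ is $\overline M\oplus p\overline M$, on which $u=\omega$ and $p^2=\omega p$.

We take $w=\lambda p+q$ as the new Lefschetz element, with $\lambda\in k$ to be chosen. On the quotient, for $m\ge1$,
$$w^m=\lambda^mp^m+q^m=\omega^m+(\lambda^m-1)\omega^{m-1}p.$$
So for $a\in\overline M_i$ and $b\in\overline M_{i-1}$,
$$w^m(a+pb)=\omega^ma+p\big((\lambda^m-1)\omega^{m-1}a+\lambda^m\omega^mb\big).\tag{1}$$

We need injectivity when $m=t+1-2i\ge1$, the case $m=0$ being trivial. The quotient is nonzero in only finitely many degrees $i$. Choose $\lambda\neq0$ with $\lambda^m\ne1$ for all the corresponding $m$.

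Suppose (1) is zero. Then $\omega^ma=0$, and multiplying the second component by $\omega$ gives $\omega^{m+1}b=0$. As $m+1=t-2(i-1)$, we get $b=0$. The second component now gives $\omega^{m-1}a=0$. As $m-1=t-2i$, we get $a=0$. ∎

## 3. Boolean intervals

The ring $k[\operatorname{sd}\Delta]$ has a basis of *chain monomials* $x_{G_1}\cdots x_{G_r}$, where $\emptyset\ne G_1\subseteq\dots\subseteq G_r$ are faces. The *top* of this monomial is $G_r$, and the top of $1$ is $\emptyset$.

For a finite set $F$, let $B_F=k[\operatorname{sd}2^F]$. In particular $B_\emptyset=k$. For $R\subseteq F$, let $I(R,F)$ be the ideal of $B_F$ spanned by the chain monomials whose top contains $R$. Thus $I(\emptyset,F)=B_F$.

**Proposition 4.** *If $R\subseteq F$ and $|F|=d$, then the $B_F$-module $I(R,F)$ lies in $\mathcal L(d,d-1)$.*

*Proof.* We use induction on $d$. If $R=\emptyset$ and $d\le1$, the module is $k$ or $k[y]$, and Lemma 2(a) applies. Otherwise choose $v\in F$, taking $v\in R$ if $R\neq\emptyset$. Put $E=F\setminus\{v\}$, and write $y_A=x_{A\cup\{v\}}$ for $A\subseteq E$.

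**Case 1: $R\ne\emptyset$.** Every chain monomial in $I(R,F)$ involves some $y_A$. Call the smallest such $A$ its *pivot*. The chain monomials with pivot $A$ are exactly the products of

- a chain monomial in the $x_G$ with $\emptyset\ne G\subseteq A$,
- a positive power of $y_A$, and
- a chain monomial in the $y_{A\cup G}$ with $\emptyset\ne G\subseteq E\setminus A$.

Renaming $y_{A\cup G}$ as $x_G$ turns the third factor into a chain monomial of $B_{E\setminus A}$. The product lies in $I(R,F)$ exactly when the top of this monomial contains $R\cap(E\setminus A)$.

Each listed variable acts on its own factor. Multiplying by any other variable gives zero or a monomial whose pivot is a proper subset of $A$. So ordering the pivots by increasing size gives a filtration of $I(R,F)$ by submodules, with successive quotients
$$N_A=B_A\otimes y_Ak[y_A]\otimes I\big(R\cap(E\setminus A),\,E\setminus A\big),\qquad A\subseteq E.\tag{2}$$
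Here $B_F$ acts on $N_A$ through its quotient $T_A=B_A\otimes k[y_A]\otimes B_{E\setminus A}$.

By induction and Lemma 2(a,b), each $N_A$ lies in $\mathcal L(d,d-1)$, because
$$|A|+1+|E\setminus A|=d\quad\text{and}\quad(|A|-1)+2+(|E\setminus A|-1)=d-1.$$
Lemma 2(c) finishes this case.

**Case 2: $R=\emptyset$ and $d\geq 2$.** Let $N_A=y_AT_A\in\mathcal L(d,d-1)$ be the modules (2) for the ideal $I(\{v\},F)$. The chain monomials outside this ideal are those of $B_E$. So $B_F\cong B_E\oplus\bigoplus_{A\subseteq E}N_A$ as graded vector spaces.

Since $Q=k\oplus pk[p]\oplus qk[q]$, the three summands $B_E$, $N_E$ and $N_\emptyset$ together have the same Hilbert function as $C=B_E\otimes Q$. Hence
$$B_F\;\cong\; C\oplus\bigoplus_{\emptyset\ne A\subsetneq E}N_A\tag{3}$$
as graded vector spaces. We show that (3) also holds as $C$-modules.

Define an algebra homomorphism $\varphi:C\to B_F$ by
$$\varphi(x_G)=x_G+y_G\quad(\emptyset\ne G\subseteq E),\qquad \varphi(p)=x_E,\qquad \varphi(q)=\sum_{A\subsetneq E}y_A.$$
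It is well defined because $(x_G+y_G)(x_H+y_H)=0$ for incomparable $G,H$, and $x_Ey_A=0$ for $A\subsetneq E$.

Let $\emptyset\ne A\subsetneq E$. The element $y_A\in B_F$ is killed by $\varphi(p)$, and by $\varphi(x_G)$ whenever $G$ is incomparable with $A$. The quotient of $C$ by $p$ and these $x_G$ is $B_A\otimes k[q]\otimes B_{E\setminus A}\cong T_A$. This makes $N_A=y_AT_A$ a $C$-module that maps onto $\varphi(C)y_A$. We obtain a $C$-linear map from the right side of (3) to $B_F$, with image
$$W=\varphi(C)+\sum_{\emptyset\ne A\subsetneq E}\varphi(C)\,y_A.$$

The formulas defining $\varphi$ show that $W$ contains $y_\emptyset$, $x_E$ and $y_E$, and then every variable of $B_F$. Moreover, for $A,G\subsetneq E$,
$$y_Ay_G=\begin{cases}0&\text{if }A,G\text{ are incomparable},\\ \varphi(x_G)\,y_A&\text{if }A\subsetneq G,\end{cases}$$
and
$$y_A^2=\varphi(q)\,y_A-\sum_{G\subsetneq E,\ G\ne A}y_Ay_G.$$
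So $W$ is closed under multiplication, and therefore $W=B_F$. The two sides of (3) have the same Hilbert function, so our surjection is an isomorphism.

Finally, $C=B_E\otimes Q\in\mathcal L(d,d-1)$ by induction, Lemma 3 and Lemma 2(b). By (3) and Lemma 2(c), $B_F$ lies in $\mathcal L(d,d-1)$ as a $C$-module. By change of rings along $\varphi$, it does so as a $B_F$-module. ∎

## 4. Proof of the Theorem

We show by induction on $j$ that $k[\operatorname{sd}\Delta_j]\in\mathcal L(d,d-1)$. For $j=1$ the ring is $B_{F_1}$, and Proposition 4 applies.

For $j\ge2$, the kernel of the surjection $k[\operatorname{sd}\Delta_j]\to k[\operatorname{sd}\Delta_{j-1}]$ is spanned by the chain monomials whose top lies between $R_j$ and $F_j$. A face $G\in\Delta_j$ with $G\not\subseteq F_j$ belongs to $\Delta_{j-1}$. It is therefore incomparable with every such top, so $x_G$ kills the kernel. Thus there is an exact sequence
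$$0\to I(R_j,F_j)\to k[\operatorname{sd}\Delta_j]\to k[\operatorname{sd}\Delta_{j-1}]\to0,$$
where $k[\operatorname{sd}\Delta_j]$ acts on the first term through its quotient $B_{F_j}$. Proposition 4 and Lemma 2(c) complete the induction.

Hence $k[\operatorname{sd}\Delta]$ lies in $\mathcal L(d,d-1)$, and in particular has type $(d,d-1)$. ∎

**Remark.** In positive characteristic one cannot simply choose parameters separately in the factors of a tensor product. For $Q\otimes Q$ this gives $k[a,b]/(a^2,b^2)$, in which every linear form has square zero when $\operatorname{char}k=2$. This is why the parameter $\theta=p+q-\omega$ in Lemma 3 mixes the two factors.

Babson and Nevo [BN] proved that joins preserve the strong Lefschetz property of homology spheres in characteristic zero, and asked about other characteristics. The class $\mathcal L$ lets us avoid that question. It also gives a statement stronger than the Theorem: over any infinite field, if $k[\Gamma]$ has type $(e,t)$ and $\Delta$ is shellable of dimension $d-1$, then the face ring of the join $\Gamma*\operatorname{sd}\Delta$ has type $(e+d,\,t+d-1)$.
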